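\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{quest}{Question}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rk}}

\title[Permutation patterns and Kronecker powers]{Permutation patterns and bases of Kronecker powers of permutation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}\noindent
Doty showed that the span of the $r$th Kronecker powers of the $n\times n$ permutation matrices has a basis indexed by the permutations containing a fixed monotone pattern of length $n-r$. We extend this to non-monotone patterns, over any commutative ring. For $r=1$ every pattern gives a basis, and for $r=2$ exactly the layered patterns and their reverses do. For $r\ge3$ the pattern must be, up to reversal, the direct sum of a decreasing, an increasing and a decreasing block. Such a pattern does give a basis if one of its outer blocks is a single point, or if its middle block is longer than $3r$.
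\end{abstract}
\maketitle

\section*{Introduction}\noindent
Fix a nonzero commutative ring $\Bbbk$ and integers $1\le r\le n-2$, and put $k=n-r$. Write $W_n$ for the symmetric group on $[n]=\{1,\dots,n\}$ and $P(w)$ for the permutation matrix of $w$, acting on $\V=\Bbbk^n$. We study the image of the representation
\[
\Phi:\Bbbk[W_n]\to\End_\Bbbk(\V^{\otimes r}),\qquad w\mapsto P(w)^{\otimes r}.
\]
A permutation $w$ \emph{contains} the pattern $\pi\in W_k$ if some subsequence of $w(1),\dots,w(n)$ is in the same relative order as $\pi_1,\dots,\pi_k$. Otherwise it \emph{avoids} $\pi$. Set
\[
B_r(\pi)=\{w\in W_n\mid w\text{ contains }\pi\},
\]
and call $\pi$ \emph{$r$-basic} if the matrices $P(w)^{\otimes r}$, $w\in B_r(\pi)$, form a $\Bbbk$-basis of $\im(\Phi)$. Doty's theorem \cite[Thm.~1]{Doty} says that the two monotone patterns $I_k=12\cdots k$ and $J_k=k\cdots21$ are $r$-basic.

The direct sum $\alpha\oplus\beta$ of two patterns is $\alpha$ followed by a copy of $\beta$ on larger values. A direct sum of decreasing patterns is called \emph{layered}. We prove the following extension of Doty's theorem.

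\begin{thm}\label{t1}
Let $\pi\in W_{n-r}$.
\begin{enumerate}
\item If $r=1$, then $\pi$ is $r$-basic.
\item If $r=2$, then $\pi$ is $r$-basic if and only if $\pi$ or its reverse is layered.
\item If $r\ge3$ and $\pi$ is $r$-basic, then $\pi$ or its reverse has the form
\begin{equation}\label{e:form}
J_a\oplus I_b\oplus J_c\qquad(a,c\ge1,\ b\ge0).
\end{equation}
\item For every $r$, the pattern \eqref{e:form} and its reverse are $r$-basic if $a=1$, or $c=1$, or $b>3r$.
\end{enumerate}
\end{thm}

Doty's two bases are the case $a=c=1$. Part (d) supplies at least $4k-6$ basic patterns for every $r$, among them all patterns of length $3$. For $r\ge3$, part (c) leaves $k(k-1)$ candidates among the $k!$ patterns, and (d) confirms all but at most $2(3r+1)k$ of them. So for fixed $r\ge3$ the number of $r$-basic patterns is $k^2-O(k)$. The classification for $r\ge3$ is not complete: we do not decide the patterns \eqref{e:form} with $a,c\ge2$ and $b\le3r$, or their reverses (Question~\ref{q1}).

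Earlier bases of this kind are described by monotone subsequences or by RSK-shapes. Raghavan, Samuel and Subrahmanyam \cite{RSS} found them for other quotients of the group algebra, and Bowman, Doty and Martin \cite{BDM:canon} treat Doty's basis by means of a unitriangular matrix. Donkin \cite{Donkin} and Grinberg \cite{Grinberg} give elementary proofs, Donkin's for a larger class of permutation modules. Non-monotone patterns appear in recent work of Khoroshkin \cite{Kh}. He shows that the avoiders of $I_m\oplus\beta$ and of $J_m\oplus\beta$ are two bases of one quotient space of the group algebra, which recovers an enumerative theorem of Backelin, West and Xin \cite{BWX}. His quotient depends on $m$ and $\beta$, whereas here the algebra is fixed and only the pattern varies. We use Doty's theorem and \cite{BWX} in our proofs.

Section~\ref{s1} restates the problem as one of polynomial interpolation on $W_n$. Section~\ref{s2} proves spanning results for $r\le2$, and Section~\ref{s3} proves linear independence for the patterns in (d). The remaining patterns in (b) and (c) are excluded in Section~\ref{s4}, by an explicit linear relation and an explicit cubic polynomial. Section~\ref{s5} assembles the proof. Section~\ref{s6} deduces bases for the centralizer of the partition algebra, and for the group algebra modulo an antisymmetrizer.

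\section{Matrix entries and boards}\label{s1}\noindent
A \emph{cell} is a pair $(i,j)\in[n]^2$; it lies in column $i$ and row $j$. Cells are ordered componentwise, and $y\ll z$ means that both inequalities are strict. For sets of cells, $A\ll A'$ means that this holds for all pairs of elements. We identify a permutation $w$ with its set of \emph{points} $(i,w(i))$. An \emph{occurrence} of a pattern is a subset of points forming that pattern.

For a set $S$ of cells in distinct rows and columns, let $e_S:W_n\to\Bbbk$ be the indicator function of $\{w\mid S\subseteq w\}$. Viewed as functions of $w$, the nonzero entries of $P(w)^{\otimes r}$ are the $e_S$ with $1\le|S|\le r$. Their span $\F_r$ consists of the polynomials of degree at most $r$ in the entries of $P(w)$. It is already spanned by the $e_S$ with $|S|=r$.

We say that $B\subseteq W_n$ is \emph{independent}, \emph{spans}, or is a \emph{basis}, if this is true of the matrices $P(w)^{\otimes r}$, $w\in B$, in $\im(\Phi)$. These properties are unaffected by left or right translation in $W_n$. So for $B_r(\pi)$ they are unaffected by reversing the positions or the values of $\pi$.

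\begin{prop}\label{p1}
Let $B\subseteq W_n$.
\begin{enumerate}
\item Over a field, $B$ is independent if and only if restriction $\F_r\to\Bbbk^B$ is surjective. It spans if and only if restriction is injective.
\item If $B$ is a basis over every field, it is a basis over every $\Bbbk$. If it is a basis over some $\Bbbk$, it is a basis over $\Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Over a field, $\F_r$ is the dual space of $\im(\Phi)$, which gives (a). For (b), expand the $P(w)^{\otimes r}$, $w\in B$, in Doty's basis $B_r(I_k)$ over $\Z$. The same expansions hold over every $\Bbbk$. Hence $B$ is a basis over $\Bbbk$ exactly when the resulting integer matrix is square and its determinant is a unit in $\Bbbk$.
\end{proof}

Accordingly, \emph{$\Bbbk$ is a field from now until Section~\ref{s5}.}

A \emph{board} is a set $F$ of cells such that $y\le z\le y'$ and $y,y'\in F$ imply $z\in F$. For $X,Y\subseteq[n]$ of equal size, let $\T(F;X,Y)$ be the set of bijections $X\to Y$ whose points lie in $F$. The \emph{box} of an occurrence is the product of its set of columns and its set of rows. An \emph{$F$-occurrence} is one whose box lies in $F$. A \emph{Ferrers board} is a union of rectangles having the same least cell, or having the same greatest cell.

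The theorem of Backelin, West and Xin \cite{BWX} states that if $F$ is a Ferrers board, then as many elements of $\T(F;X,Y)$ have an $F$-occurrence of $I_m$ as have one of $J_m$. When $\alpha$ or $\beta$ is empty, the next result is also theirs. The decomposition in its proof goes back to Babson and West \cite{BW}; for the role of general boards see \cite{JK}.

\begin{prop}\label{p2}
If $r\le2$, or if one of the patterns $\alpha,\beta$ is empty, then
\[
|B_r(\alpha\oplus J_m\oplus\beta)|=|B_r(\alpha\oplus I_m\oplus\beta)|.
\]
Hence $|B_r(\pi)|=\dim\im(\Phi)$ if $\pi$ has the form \eqref{e:form}, and also if $\pi$ is layered and $r\le2$.
\end{prop}

\begin{proof}
Given $w\in W_n$, let $F$ be the board of all cells $z$ such that $A\ll z\ll A'$ for some occurrences $A$ of $\alpha$ and $A'$ of $\beta$ in $w$. Put $w^\circ=w\setminus F$. If $A$ has a point in $F$, it can be replaced by an occurrence $\ll$ that point. Repeating this, and treating $A'$ similarly, we can always take $A,A'\subseteq w^\circ$.

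Let $X,Y$ be the columns and rows missed by $w^\circ$. The same replacement shows that each $w^\circ\cup v$ with $v\in\T(F;X,Y)$ again has board $F$. So these sets of permutations partition $W_n$. Moreover, $w^\circ\cup v$ contains $\alpha\oplus\sigma\oplus\beta$ if and only if $v$ has an $F$-occurrence of $\sigma$. We compare $\sigma=I_m$ with $\sigma=J_m$ on each part.

If $|X|\le m$, both counts are $1$ when $|X|=m$ and $X\times Y\subseteq F$, and both are $0$ otherwise. Let $|X|>m$. We claim that any two pairs $A_1\ll A_1'$ and $A_2\ll A_2'$ of occurrences in $w^\circ$ satisfy $A_1=A_2$ or $A_1'=A_2'$. It then follows that all pairs agree in the same component, so $F$ is a Ferrers board and \cite{BWX} applies.

The claim is clear if $\alpha$ or $\beta$ is empty. Otherwise $r\le2$. Let $a,c$ be the lengths of $\alpha,\beta$, so that $|w^\circ|\le a+c+1$. If the claim fails, each of the two pairs omits exactly one point of $w^\circ$. Counting from the left, one pair, say the first, omits a point numbered at most $a$, and the other omits a point numbered at least $a+2$. The point $z$ numbered $a+1$ then lies in $A_1\cap A_2'$. Thus $A_2\ll z\ll A_1'$, contradicting $z\notin F$.

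For the last assertion, replace the decreasing blocks by increasing ones, one at a time, and apply Doty's theorem.
\end{proof}

\section{The cases $r=1$ and $r=2$}\label{s2}\noindent
Fix $\pi\in W_k$. For $i,j\in[k+1]$, let $v_{ij}\in W_{k+1}$ be obtained by inserting the point $(i,j)$ into $\pi$. Its other points are
\begin{equation}\label{e:insert}
\bigl(t+[t\ge i],\ \pi_t+[\pi_t\ge j]\bigr)\qquad(t\in[k]),
\end{equation}
where a bracketed condition stands for $1$ if true and $0$ if false. The $v_{ij}$ are the elements of $B_1(\pi)$, listed with repetitions.

\begin{example}
For $\pi=213$ we obtain the following array, in which the inserted value is underlined:
\[
\begin{array}{llll}
\underline1324&3\underline124&32\underline14&324\underline1\\
\underline2314&3\underline214&31\underline24&314\underline2\\
\underline3214&2\underline314&21\underline34&214\underline3\\
\underline4213&2\underline413&21\underline43&213\underline4
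\end{array}
\]
Its ten distinct entries give a basis for the span of the $4\times4$ permutation matrices.
\end{example}

In general $|B_1(\pi)|=k^2+1$, as observed by Pratt \cite{Pratt}. For the size of $B_2(\pi)$ see Ray and West \cite{RW}.

\begin{prop}\label{p3}
The set $B_1(\pi)$ is a basis for every $\pi$.
\end{prop}

\begin{proof}
If $u=\pi_t$, then $v_{t+1,u+1}=v_{tu}$ and $v_{t+1,u}=v_{t,u+1}$. So $|B_1(\pi)|\le(k+1)^2-2k=k^2+1$, which is the dimension of the span of the permutation matrices of size $k+1$. It remains to show that $B_1(\pi)$ spans.

An element of $\F_1$ has the form $\gamma(v)=\sum_{(i,j)\in v}\gamma_{ij}$. For $t,u\in[k]$, formula \eqref{e:insert} gives
\begin{multline}\label{e:square}
\gamma_{tu}-\gamma_{t+1,u}-\gamma_{t,u+1}+\gamma_{t+1,u+1}\\
=\begin{cases}
\gamma(v_{tu})-\gamma(v_{t+1,u})-\gamma(v_{t,u+1})+\gamma(v_{t+1,u+1})&\text{if }u\ne\pi_t,\\
\gamma(v_{tu})-\gamma(v_{t+1,u})&\text{if }u=\pi_t.
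\end{cases}
\end{multline}
Indeed, in the first case each point \eqref{e:insert} depends on at most one of the two varying indices, so its contributions cancel. If $\gamma$ vanishes on $B_1(\pi)$, it follows that $\gamma_{ij}$ is a function of $i$ plus a function of $j$. Then $\gamma$ is constant on $W_{k+1}$, and hence zero.
\end{proof}

Now let $r\ge2$. The following construction will be used again in Section~\ref{s4}. Take commuting variables $x_{ij}$, put $x^w=\prod_{(i,j)\in w}x_{ij}$, and attach to $f\in\F_r$ the polynomial
\[
\hat f=\textstyle\sum_{w\in W_n}\sgn(w)f(w)\,x^w .
\]
If $|S|=r$, then $\hat e_S$ is, up to sign, a monomial times a $k\times k$ minor of $[x_{ij}]$.

Fix $p,q\in[k+1]$. \emph{Merge} the columns $p,\dots,p+r-1$ into one column, by identifying their variables, and likewise the rows $q,\dots,q+r-1$. Renumber the columns and the rows by $[k+1]$, in order, and write $f_{pq}$ for the image of $\hat f$. A $k\times k$ minor becomes zero or $\pm Y_{ij}$, where $Y_{ij}$ is the signed cofactor of $x_{ij}$ in the matrix of size $k+1$. Comparing degrees in each row and column shows that
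\begin{equation}\label{e:merge}
f_{pq}=x_{pq}^{r-2}\Bigl(x_{pq}\sum_{i,j}\gamma_{ij}x_{ij}Y_{ij}
+\sum_{i\ne p,\ j\ne q}\delta_{ij}x_{iq}x_{pj}Y_{ij}\Bigr)
\end{equation}
for some scalars $\gamma_{ij},\delta_{ij}$. If $x^w$ merges to a multiple of some $x^{v_{ij}}/x_{ij}$, then $w$ contains $\pi$. So the coefficient in $f_{pq}$ of any such multiple is a signed sum of values of $f$ on $B_r(\pi)$. This applies in particular to
\[
h_{ij}=x_{pq}^{r-2}x_{iq}x_{pj}\,x^{v_{ij}}/x_{ij}\qquad(i\ne p,\ j\ne q).
\]
Let $(i',q)$ and $(p,j')$ be the points of $v_{ij}$ in row $q$ and column $p$. If $(p,q)\notin v_{ij}$, exactly four terms of \eqref{e:merge} involve $h_{ij}$, and its coefficient is
\begin{equation}\label{e:coef}
\pm(\delta_{ij}-\delta_{i'j}-\delta_{ij'}+\delta_{i'j'}).
\end{equation}

\begin{prop}\label{p4}
If $\pi$ avoids $2413$ and $3142$, then $B_2(\pi)$ spans. In particular this holds for layered $\pi$.
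\end{prop}

\begin{proof}
Let $f\in\F_2$ vanish on $B_2(\pi)$. We first show that each $f_{pq}$ is zero.

Let $C_-,C_+$ be the sets of columns before and after $p$, and $R_-,R_+$ the sets of rows before and after $q$. The nonempty products $C_\pm\times R_\pm$ are the \emph{quadrants}. For a set $E$ of indices, let $Z(E)$ be the span of the differences $\uu_i-\uu_l$ of unit vectors, with $i,l\in E$. Regard $[\delta_{ij}]$ as a bilinear form. We claim that
\begin{equation}\label{e:claim}
\delta\text{ vanishes on }Z(C_-\cup C_+)\times Z(R_-\cup R_+).
\end{equation}

As $(i,j)$ varies over a quadrant $C\times R$, column $p$ of $v_{ij}$ always holds the same point of $\pi$, and so does row $q$. Suppose first that these are the same point, so $(p,q)\in v_{ij}$ throughout the quadrant. The coefficients of $x_{pq}x^{v_{ij}}$ and $h_{ij}$ in \eqref{e:merge} vanish, which gives
\[
\gamma(v_{ij})=0,\qquad \delta_{ij}=\gamma_{iq}+\gamma_{pj}-\gamma_{ij}-\gamma_{pq}.
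\]
By \eqref{e:square}, $\delta$ vanishes on $Z(C)\times Z(R)$.

Suppose instead that the two points differ. Then $i'=t+[t\ge i]$, where $t$ is the position in $\pi$ of the point in row $q$. There are two possibilities. Either $t,t+1\in C$, and the vectors $\uu_i-\uu_{i'}$ ($i\in C$) span $Z(C)$. Or $i'$ is a fixed column on the other side of $p$, and they span $Z(C\cup\{i'\})$; we then say that the quadrant \emph{crosses horizontally}. The same alternative for the vectors $\uu_j-\uu_{j'}$ defines \emph{crossing vertically}. By \eqref{e:coef}, $\delta$ vanishes on the product of the two spans.

Thus $\delta$ vanishes on $Z(C)\times Z(R)$ for every quadrant. If both $C_\pm$ are nonempty, one of the quadrants $C_\pm\times R$ crosses horizontally, because $t$ depends only on $R$. So $\delta$ vanishes on $Z(C_-\cup C_+)\times Z(R_\pm)$, and likewise on $Z(C_\pm)\times Z(R_-\cup R_+)$. This proves \eqref{e:claim} unless there are four quadrants. In that case it suffices to find one that crosses in both directions.

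Divide $\pi$ between positions $p-1,p$ and between values $q-1,q$. Let $y_-,y_+$ be its points in those two positions, and $z_-,z_+$ its points with those two values. Assume that no quadrant crosses in both directions. If $z_+$ is on the left, we find in turn that $y_+$ is above, $z_-$ is on the right, and $y_-$ is below. Then $z_+,y_-,y_+,z_-$ form $3142$. If $z_+$ is on the right, the mirror argument gives $2413$. Both are excluded, so \eqref{e:claim} holds.

By \eqref{e:claim}, $\delta_{ij}$ is a function of $i$ plus a function of $j$. Use the Laplace relations $\sum_ix_{iq}Y_{ij}=0$ for $j\ne q$ and $\sum_jx_{pj}Y_{ij}=0$ for $i\ne p$. They turn \eqref{e:merge} into $f_{pq}=x_{pq}\hat g$, with $g$ a function of degree at most $1$ on $W_{k+1}$. This $g$ vanishes on $B_1(\pi)$, so $f_{pq}=0$ by Proposition~\ref{p3}.

Finally, let $f_p$ be obtained from $\hat f$ by merging only the columns $p,p+1$. Since $f_{pq}=0$, the coefficient of a monomial in $f_p$ changes sign when rows $q,q+1$ are exchanged, and it is zero if that exchange fixes the monomial. Each monomial uses two rows in column $p$, and such exchanges can make these rows adjacent. Hence $f_p=0$. This says that $f$ is invariant under exchanging positions $p,p+1$. As $p$ is arbitrary, $f$ is constant, and so $f=0$.
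\end{proof}

\section{Linear independence for arbitrary $r$}\label{s3}\noindent
Call a nonempty pattern $\sigma$ \emph{triangular} if, for every board $F$, each set $\T(F;X,Y)$ has a total order with the following property. Whenever $w$ has an $F$-occurrence of $\sigma$, it has a \emph{distinguished} $F$-occurrence $O$ such that $w$ is the greatest element containing $w\setminus O$.

If $\pi$ is triangular, take $F=[n]^2$ and $X=Y=[n]$. The values on $B_r(\pi)$ of the functions $e_{w\setminus O}$, $w\in B_r(\pi)$, form a unitriangular $(0,1)$-matrix. So $B_r(\pi)$ is independent.

The next proof starts from the lexicographic argument used in \cite{Donkin}. It then holds the maximal points fixed, a device familiar from the bijection of Simion and Schmidt \cite{SS}.

\begin{prop}\label{p5}
Every pattern $I_s\oplus J_m\oplus I_t$, with $s,t\ge0$ and $m\ge1$, is triangular.
\end{prop}

\begin{proof}
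The pattern $J_m$ is triangular, because rearranging a decreasing subsequence makes a sequence lexicographically smaller. We show that if $\sigma$ is triangular then so is $\sigma\oplus1$. Rotating by a half turn gives the same for $1\oplus\sigma$.

For $w\in\T(F;X,Y)$, let $M$ be the set of its maximal points. Let $D(w)$ be the set of cells that are $\le$ some point of $w$, so that $M$ and $D(w)$ determine each other. Put
\[
F'=\{z\in F\mid z\ll y\text{ for some }y\in M\}.
\]
This is a board, and $w'=w\setminus M$ belongs to a set $\T(F';X',Y')$ that depends only on $M$. Order the elements $w$ first by $D(w)$, using any total order that refines inclusion. Break ties by the order on $w'$ provided by $\sigma$.

Suppose that $w$ has an $F$-occurrence of $\sigma\oplus1$. Then $w'$ has an $F'$-occurrence of $\sigma$; let $O'$ be the distinguished one. The greatest cell of its box is $\ll y$ for some $y\in M$. As $F$ is a board, $O=O'\cup\{y\}$ is an $F$-occurrence of $\sigma\oplus1$.

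Let $v\ne w$ contain $w\setminus O$. Its other points are $\le y$, so $D(v)\subseteq D(w)$. If $y\notin v$, the inclusion is strict, since $y$ is maximal in $D(w)$. If $y\in v$, then $D(v)=D(w)$ and $v'$ contains $w'\setminus O'$, so $v'<w'$. In either case $v<w$.
\end{proof}

Two decreasing blocks require a different argument. We find a point through which all occurrences can be routed, and treat its two sides separately.

\begin{prop}\label{p6}
If $\pi=J_a\oplus I_b\oplus J_c$ and $b>3r$, then $B_r(\pi)$ is independent.
\end{prop}

\begin{proof}
Put $Q=[1,a+r]^2$ and $Q'=[a+b+1,n]^2$. These squares share no row or column. The \emph{core} of $w\in W_n$ is $w\setminus(Q\cup Q')$. It has at least $b-r\ge2r+1$ points. A \emph{long occurrence} is an occurrence of $J_a\oplus I_{b'}\oplus J_c$ with $b'\ge b$. It omits at most $r$ points, so its first $a$ points lie in $Q$ and its last $c$ points lie in $Q'$.

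\smallskip
\emph{Step 1: separating the cores.} Let $\rk_{ij}(w)$ count the points of $w$ that are $\le(i,j)$. Let $\rho(w)$ be the sum of the $\rk_{ij}(w)$ over the set
\[
G=[0,n]^2\setminus\bigl([1,a+r-1]^2\cup[a+b+1,n-1]^2\bigr).
\]
The numbers $\rk_{ij}(w)$, $(i,j)\in G$, determine the core, by taking mixed differences. Conversely they are determined by the core, since they do not change when the points in $Q$, or those in $Q'$, are rearranged among themselves.

Let $O$ be a long occurrence in $w$, and let $w^*$ be obtained from $w$ by arranging $O$ increasingly. Then $w^*$ and $w$ have the same core. Among all permutations containing $w\setminus O$, the permutation $w^*$ maximizes every $\rk_{ij}$. Therefore
\begin{equation}\label{e:core}
v\supseteq w\setminus O\ \Longrightarrow\ \rho(v)<\rho(w)\text{, or $v$ and $w$ have the same core.}
\end{equation}

\emph{Step 2: a common point.} Let $\mu$ be the core of some element of $B_r(\pi)$. We find $z\in\mu$ such that every $w\in B_r(\pi)$ with core $\mu$ has a long occurrence containing $z$.

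Divide the poset $\mu$ into levels, according to the length of the longest chain ending at a point. Say that there are $|\mu|-e$ levels. Call a point \emph{solitary} if it is alone in its level. There are at least $|\mu|-2e\ge2(r-e)+1$ solitary points, and a longest chain $C$ of $\mu$ contains them all.

An occurrence $O$ of $\pi$ in such a $w$ meets $\mu$ in a chain, so it omits at least $e$ points that are not solitary. Hence $e\le r$, and $O$ omits at most $r-e$ solitary points. Let $z$ be the $(r-e+1)$st solitary point from the bottom. Then $O$ contains solitary points $z_-\le z\le z_+$. Replace the part of $O$ between $z_-$ and $z_+$, which lies in $\mu$, by the corresponding part of $C$. The new part is at least as long, so the result is a long occurrence through $z$.

\smallskip
\emph{Step 3: interpolation.} The permutations with core $\mu$ are the unions $u\cup\mu\cup u'$ with $(u,u')\in U\times U'$. Here $U$ is the set of bijections between the columns and rows of $Q$ missed by $\mu$, and $U'$ is defined in the same way from $Q'$. Let $F$ be the board of cells $\ll z$; it does not meet $Q'$. Let $\ell(u)$ be the largest $t\ge a$ such that $(u\cup\mu)\cap F$ contains $J_a\oplus I_{t-a}$, or $-\infty$ if there is no such $t$. Define $\ell'(u')$ symmetrically, using the cells $\gg z$ and the patterns $I_{t-c}\oplus J_c$.

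Fix $w=u_0\cup\mu\cup u_0'$ in $B_r(\pi)$, and put $t=\ell(u_0)$ and $t'=\ell'(u_0')$. By Step 2, $t+t'+1\ge k$. Order $U$ first by $u\setminus F$, arbitrarily, and then by the order on $(u\cup\mu)\cap F$ which Proposition~\ref{p5} gives for $J_a\oplus I_{t-a}$. If $\ell(u)\ge t$, let $O_u$ be the distinguished occurrence, and let $\phi_u:U\to\Bbbk$ be the indicator function of the elements containing $u\setminus O_u$.

The $\phi_u$ are unitriangular on $\{u\mid\ell(u)\ge t\}$. So some linear combination $\phi$ of them is $1$ at $u_0$ and $0$ on the rest of that set. Define $O'_{u'}$, $\phi'_{u'}$ and $\phi'$ symmetrically.

If $\ell(u)\ge t$ and $\ell'(u')\ge t'$, then $O_u\cup\{z\}\cup O'_{u'}$ is a long occurrence in $u\cup\mu\cup u'$. Let $S$ be its complement in that permutation. Then $e_S\in\F_r$ restricts to $\phi_u\otimes\phi'_{u'}$ on $U\times U'$, and by \eqref{e:core} the rest of its support has smaller $\rho$. Taking linear combinations, we get $f_w\in\F_r$ that restricts to $\phi\otimes\phi'$ and has the same support property.

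Now $f_w(w)=1$. Any other permutation in the support of $f_w$ has smaller $\rho$, or has the same core and smaller $\ell+\ell'$. So the $f_w$ are unitriangular on $B_r(\pi)$, and Proposition~\ref{p1}(a) finishes the proof.
\end{proof}

\section{Two obstructions}\label{s4}\noindent
The first obstruction is a linear relation that comes from \eqref{e:coef}.

\begin{prop}\label{p7}
If $r\ge2$ and $B_r(\pi)$ is independent, then $\pi$ or its reverse is layered.
\end{prop}

\begin{proof}
Consider an ascent $\lambda=\pi_{p-1}<\pi_p=\nu$. There is a $q$ with $\lambda<q\le\nu$ such that the positions $s,t$ of the values $q-1,q$ satisfy $s<p\le t$. Merge at $(p,q)$ as in Section~\ref{s2}. By \eqref{e:insert}, the pair $(i,j)=(s,\nu+1)$ has $(i',j')=(t+1,\lambda)$, and the pair $(t+1,\lambda)$ has $(i',j')=(s,\nu+1)$. So by \eqref{e:coef} the monomials
\[
h=h_{s,\nu+1},\qquad h'=h_{t+1,\lambda}
\]
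have the same coefficient in $f_{pq}$, up to sign, for every $f\in\F_r$.

Choose $w$ such that $x^w$ merges to $h$. Then $w\in B_r(\pi)$, and by independence some $f\in\F_r$ is $1$ at $w$ and $0$ on the rest of $B_r(\pi)$. If $h\ne h'$, their coefficients in $f_{pq}$ would be $\pm1$ and $0$. Hence $h=h'$. Comparing their variables in column $u$ gives
\[
\pi_{u-1}+[\pi_{u-1}>\nu]=\pi_u+[\pi_u\ge\lambda]\qquad(s<u\le t,\ u\ne p).
\]
Work leftwards from $\pi_{p-1}=\lambda$ and rightwards from $\pi_p=\nu$. Inductively each new value lies strictly between $\lambda$ and $\nu$, and $\pi_{u-1}=\pi_u+1$. Thus every ascent, marked by a bar, lies in a segment of $\pi$ of the form
\begin{equation}\label{e:asc}
q-1,\ q-2,\ \dots,\ \lambda\ \big|\ \nu,\ \nu-1,\ \dots,\ q .
\end{equation}
Reversing the values of $\pi$, we see that every descent lies in a segment of the form
\begin{equation}\label{e:des}
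q,\ q+1,\ \dots,\ \nu\ \big|\ \lambda,\ \lambda+1,\ \dots,\ q-1 .
\end{equation}

Call an ascent or descent \emph{big} if its two values differ by more than $1$. If there is no big descent, the two halves of \eqref{e:asc} are maximal decreasing runs, and so $\pi$ is layered. If there is no big ascent, the reverse of $\pi$ is layered.

Otherwise there are a big ascent and a big descent with no big step between them. After reversing the values if necessary, the ascent comes first. The entries between them form an interval of values; let $q_0$ be its least element. The value $q_0-1$ lies to the left of these entries by \eqref{e:asc}, and to their right by \eqref{e:des}. This is impossible.
\end{proof}

The second obstruction is a cubic polynomial that vanishes on $B_3(\pi)$.

\begin{prop}\label{p8}
Let $\pi=\alpha\oplus J_m\oplus\beta$, where $m\ge2$ and $\alpha,\beta$ are nonempty. If $r\ge3$, then $B_r(\pi)$ does not span over $\Q$.
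\end{prop}

\begin{proof}
First let $r=3$, and let $a,c$ be the lengths of $\alpha,\beta$. Divide $[n]$ into consecutive intervals $N_1,N_2,N_3$ of sizes $a+1$, $m+1$, $c+1$. Let $t_{uv}$ count the points of $w$ in $N_u\times N_v$. Comparing row and column sums, we may put
\[
\theta=t_{13}-t_{31}=t_{21}-t_{12}=t_{32}-t_{23}.
\]
Define $g\in\F_3$ by
\[
g=\theta\,\bigl(3(t_{12}+t_{21}-1)(t_{23}+t_{32}-1)+1-\theta^2\bigr).
\]
If $\theta=1$, then $g=12\,t_{12}t_{23}$. If $\theta=2$ and $t_{12}=t_{23}=0$, then $g=0$. The function $g$ is nonzero, since it equals $12$ at any permutation with
\[
[t_{uv}]=\begin{bmatrix}a-1&1&1\\2&m-2&1\\0&2&c-1\end{bmatrix}.
\]

Let $w\in B_3(\pi)$; we show that $g(w)=0$. We have $g(w^{-1})=-g(w)$, and $\pi^{-1}$ has the same form as $\pi$. So we may assume that $\theta>0$. Fix an occurrence $O$ of $\pi$, and let $s_{uv}$ count those of the three omitted points that lie in $N_u\times N_v$. Write $s_{u*}=\sum_vs_{uv}$ and $s_{*v}=\sum_us_{uv}$.

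The columns $N_1$ hold the first $a+1-s_{1*}$ points of $O$, and the rows $N_3$ hold its highest $c+1-s_{*3}$ points. The only point that can be of both kinds is the first point $y$ of the block $J_m$. Together with the transposed statement, this gives
\[
t_{13}=s_{13}+[s_{1*}=s_{*3}=0],\qquad t_{31}=s_{31}+[s_{3*}=s_{*1}=0].
\]
As $t_{13}>0$, the point $y$ lies in both the columns $N_1$ and the rows $N_3$, or in neither. So a point of $O$ in $N_1\times N_2$ belongs to the block $\alpha$, and this requires $s_{*1}\ge2$. Likewise a point of $O$ in $N_2\times N_3$ requires $s_{3*}\ge2$. There are three cases.

Suppose $s_{13}=0$. Then $s_{1*}=s_{*3}=0$, $t_{31}=0$ and $\theta=1$. If $t_{12}t_{23}>0$, then $s_{*1},s_{3*}\ge2$, which forces $s_{31}>0$. So $t_{12}t_{23}=0$.

Suppose $s_{13}=1$. Again $t_{31}=0$ and $\theta=1$. If $t_{12}t_{23}>0$, then either $s_{12}=s_{23}=1$ or $s_{31}=2$. Each alternative gives $t_{31}>0$. So $t_{12}t_{23}=0$.

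Suppose $s_{13}\ge2$. Then $t_{12}=s_{12}$ and $t_{23}=s_{23}$. If one of these is nonzero, then the other is zero, $t_{31}=1$ and $\theta=1$. If both are zero, we note that $\theta\le2$, because $s_{13}=3$ implies $t_{31}=1$.

In all cases $g(w)=0$, which settles $r=3$. To pass from $r$ to $r+1$ with $\pi$ fixed, embed $W_n$ in $W_{n+1}$ by $w\mapsto(w(1)+1,\dots,w(n)+1,1)$ and extend functions by zero. This carries $\F_r$ into $\F_{r+1}$. Since $\pi$ does not end in $1$, the image of a permutation avoiding $\pi$ still avoids $\pi$. So a nonzero function vanishing on $B_r(\pi)$ extends to one vanishing on $B_{r+1}(\pi)$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s5}

\begin{proof}[Proof of Theorem \ref{t1}]
By Proposition~\ref{p1}(b), it is enough to prove the sufficient conditions over an arbitrary field and the necessary conditions over $\Q$. We may reverse $\pi$ freely.

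Part (a) is Proposition~\ref{p3}. For layered $\pi$, the set $B_2(\pi)$ spans by Proposition~\ref{p4} and has the right size by Proposition~\ref{p2}. Together with Proposition~\ref{p7}, this gives (b).

For (c), Proposition~\ref{p7} lets us assume that $\pi$ is layered. If it has one layer, it is the reverse of $I_k$, which has the form \eqref{e:form}. Otherwise Proposition~\ref{p8} shows that each layer other than the first and last is a single point, so $\pi$ has the form \eqref{e:form}.

In (d), the set $B_r(\pi)$ is independent by Proposition~\ref{p5} if $a=1$ or $c=1$, and by Proposition~\ref{p6} if $b>3r$. It has the right size by Proposition~\ref{p2}.
\end{proof}

\begin{quest}\label{q1}
Is $J_a\oplus I_b\oplus J_c$ also $r$-basic when $r\ge3$, $a,c\ge2$ and $b\le3r$?
\end{quest}

By Proposition~\ref{p2} the set $B_r(\pi)$ has the right size in these cases, so either independence or spanning would suffice. We have proved neither. The shortest undecided patterns are $2143$ and its reverse.

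\section{Consequences for Schur--Weyl duality}\label{s6}\noindent
Let $\Bbbk$ again be any nonzero commutative ring. By the integral Schur--Weyl duality of \cite{BDM}, $\im(\Phi)$ is the centralizer of the partition algebra $\mathcal P(r,n)$ acting on $\V^{\otimes r}$. So Theorem~\ref{t1} describes bases of that centralizer.

There is also a dual statement. Let $\mathcal J$ be the two-sided ideal of $\Bbbk[W_n]$ generated by $\sum_{w\in W_k}\sgn(w)\,w$. This is the kernel that arises in classical Schur--Weyl duality for $\mathrm{GL}_{k-1}$. By \cite[Thm.~1]{RSS}, the permutations avoiding $J_k$ give a basis of $\Bbbk[W_n]/\mathcal J$. The following extends this to every basic pattern.

\begin{cor*}
The permutations in $W_n$ that avoid $\pi\in W_k$ give a basis of $\Bbbk[W_n]/\mathcal J$ if and only if $\pi$ is $(n-k)$-basic. In particular they do so for all $n$ when $\pi=J_a\oplus I_{k-a}$.
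\end{cor*}

\begin{proof}
For $n\le k$ the last assertion is immediate, so let $r=n-k\ge1$. The ideal $\mathcal J$ is spanned by the sums $\sum_{w\supseteq S}\sgn(w)\,w$ with $|S|=r$. Thus $f\mapsto\sum_w\sgn(w)f(w)\,w$ identifies $\F_r$ with $\mathcal J$. It follows that the avoiders give a basis of the quotient exactly when restriction $\F_r\to\Bbbk^{B_r(\pi)}$ is bijective.

The unitriangular matrix from Proposition~\ref{p5} shows that $\F_r$ restricts onto $\Bbbk^{B_r(I_k)}$ over any ring. By Doty's theorem, $\F_r$ is therefore the full dual of the free module $\im(\Phi)$. So restriction to $B_r(\pi)$ is the transpose of the map $\Bbbk^{B_r(\pi)}\to\im(\Phi)$, and it is bijective exactly when $\pi$ is $r$-basic. The last assertion follows from Theorem~\ref{t1}(d).
\end{proof}

\end{document}
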